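\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AH}{AH}

\begin{document}

\title{Graded Milnor $K$-groups of wildly ramified fields}
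\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ with $p$ odd. Suppose $K$ has ramification index one over a complete subfield $k$ with perfect residue field. Allowing arbitrary wild ramification in $k$, we determine the graded quotients of the unit filtration on the Milnor $K$-groups of $K$ beyond the Bloch--Kato range; at finitely many explicit levels we need the residue field of $K$ to be separably closed. Past an explicit bound the answer follows a periodic pattern, and its sum over one period is given by the different of $k$. As an application, for any $K$ with separably closed residue field of finite $p$-rank $r\geq1$, we show that the large jumps of the filtration on $K^M_{r+1}(K)$ form a single arithmetic progression.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

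Let $K$ be a complete discrete valuation field with residue field $F$. The Milnor $K$-group $K_q(K)=K_q^M(K)$ is filtered by the subgroups $U^mK_q(K)$ generated by $\{1+\fm_K^m,K^\times,\dots,K^\times\}$. In higher local class field theory, this filtration records wild ramification. A basic problem is to express its graded quotients $\gr^mK_q(K)$ in terms of $F$.

In equal characteristic $p$ the answer goes back to Bloch \cite{Blo77} and Kato. In mixed characteristic, with absolute ramification index $e$, Bloch and Kato \cite{BK86} treat the range $m\leq ep/(p-1)$. For larger $m$ and imperfect $F$, the answer is due to Kurihara \cite{Kur88} when $e=1$ and to Nakamura \cite{Nak00a} when $p\nmid e$. When $p\mid e$ it has been known only for particular fields; the problem is recorded in \cite{Nak00b, Hir11}.

In this paper we treat \emph{standard} fields of arbitrary ramification. This class contains the higher local fields $k\{\!\{t_1\}\!\}\cdots\{\!\{t_r\}\!\}$. It also contains the fields which govern $p$-adic vanishing cycles in \cite{BK86}, namely those attached to generic points of special fibres of smooth $\cO_k$-schemes. We state the results for standard fields in \S\ref{ss:standard}, and an application to general fields in \S\ref{ss:general}. See Remarks \ref{rem:history} and \ref{rem:scope} for comparison with earlier work and for the cases that we leave open.

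\subsection{Standard fields}\label{ss:standard}

\begin{notation}\label{nota:intro}
Throughout, $p$ is odd.
\begin{enumerate}
\item Let $\kappa$ be a perfect field of characteristic $p$ and $W=W(\kappa)$. Let $k/W[1/p]$ be totally ramified of degree $e$, with uniformizer $\pi$, Eisenstein polynomial $E(u)$ and valuation $v$, where $v(\pi)=1$. Put
\[
e_0=\frac{e}{p-1},\qquad e'=e+e_0,\qquad \delta=v(\pi E'(\pi))-e .
\]
Thus the different of $k$ has exponent $e-1+\delta$, and $\delta=0$ if and only if $p\nmid e$.
\item For $m\in\bZ$, let $\bar m$ be the integer in $(e_0,e']$ congruent to $m$ modulo $e$, and let $\mu(m)=v_p(\bar m)$. Put
\[
\gamma=\#\{i\in\bZ: e<(p-1)i<e+\min(\delta,e)\},\qquad m_0=\lfloor e'\rfloor+\delta+\gamma+1 .
\]
Call $m>e_0$ \emph{exceptional} if $\bar m=e'$ and $m\leq m_0$. There are finitely many exceptional $m$, and there are none unless $(p-1)\mid e$.
\item A complete discrete valuation field $K\supset k$ is \emph{standard over $k$} if $\pi$ is a uniformizer of $K$. Its residue field $F$ is arbitrary. Let $0=B_0^j\subset B_1^j\subset\cdots\subset\Omega^j_F$ be the usual subgroups, and $C$ the Cartier operator, cf.\ Notation \ref{nota:forms}.
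\end{enumerate}
\end{notation}

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro1}
For each $m>e_0$ there are integers $0\leq\alpha(m)\leq s(m)$ and an element $\beta(m)\in\kappa$, computed from $E$ by finitely many row reductions (Remark \ref{rem:algorithm}), with the following property. Let $K$ be standard over $k$ and $q\geq2$. If $m$ is exceptional, suppose that $F$ is separably closed. Then
\[
\gr^mK_q(K)\simeq\Coker\Bigl(\Omega_F^{q-2}\xrightarrow{\ \vartheta_m\ }\Omega_F^{q-1}/B^{q-1}_{s(m)}\oplus\Omega_F^{q-2}/B^{q-2}_{\alpha(m)}\Bigr),
\]
where $\vartheta_m(x)=\bigl(C^{-s(m)}d(\beta(m)x),\,C^{-\alpha(m)}x\bigr)$.
\end{theorem}

\begin{proof}[Idea of proof]
The Steinberg relation gives $\{\AH(x),x\}=0$, up to high filtration, for the Artin--Hasse exponential $\AH$. After taking logarithms, these relations form a module $R$ built from the operators $\varphi/p^2$ and $u\frac{d}{du}$ on $W[[u]]$. It depends on neither $F$ nor $q$. Its leading terms are stable under two shifts, and this leaves only the three parameters $\alpha,s,\beta$. A syntomic symbol shows that there are no further relations.
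\end{proof}

\begin{theorem}[cf.\ Theorem \ref{thm:sum} and Corollary \ref{cor:formula}]\label{thm:intro2}
For $m\geq m_0$ we have $\alpha(m)=0$ and $\beta(m)=0$, so that the cokernel above is $\Omega_F^{q-1}/B^{q-1}_{s(m)}$. Moreover:
\begin{enumerate}
\item $s(m+e)=s(m)+1$ for $m\geq m_0$, and
\[
s(M+1)+s(M+2)+\dots+s(M+e)=M-\delta\qquad\text{for all }M\geq m_0-1 .
\]
\item For $m\geq m_0$,
\[
s(m)=\mu(m)+1+\Bigl\lfloor\frac{m-m_0}{e}\Bigr\rfloor+\varepsilon(m),
\]
where $\varepsilon\colon\bZ/e\bZ\to\bZ_{\geq0}$ is a function whose values add up to $\gamma$.
\end{enumerate}
\end{theorem}

Note that $\gamma\leq\lceil e/(p-1)\rceil$, so for every $k$ the term $\varepsilon$ is non-zero on at most this many residue classes. We have $\gamma=0$ whenever $\delta\leq1$. The case $\delta=1$ is the generic wild one: it means that $p\mid e$ and that $p^2$ does not divide the linear coefficient of $E$. In this case we get a closed formula at every level $m>e'$, cf.\ Corollary \ref{cor:formula}.

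\begin{proof}[Idea of proof]
The module $R$ has a filtration whose $n$-th graded piece is the image of $uW[[u]]$ under $f\mapsto(p^nf(\pi),\pi f'(\pi))$. The operator $u\frac d{du}$ lowers the $E$-adic filtration by one step, acting through the scalar $\pi E'(\pi)$. Hence this piece has colength $ne+e+\delta$. We compute the total colength a second time using the valuation filtration, and compare.
\end{proof}

\begin{remark}\label{rem:history}
We compare with earlier results.
\begin{enumerate}
\item For $\delta=0$, Theorem \ref{thm:intro2}(2) is the formula of Kurihara \cite{Kur88} and Nakamura \cite{Nak00a}. Nakamura treats all $K$ with $p\nmid e$; these become standard after an unramified extension. Both authors use syntomic cohomology, and our \S\ref{sec:complete} is an explicit form of that idea.
\item The wildly ramified fields with imperfect residue field for which all graded quotients had been computed are particular Kummer extensions, see \cite{Kur04} and the list in \cite[\S15.0]{Nak00b}. When $K$ contains the $p^n$-th roots of unity, Hiranouchi \cite{Hir11} determines the graded quotients of $K_q(K)/p^n$. For standard two-dimensional local fields, Ivanova \cite{Iva09} gives upper and lower bounds for the orders of generators of the topological $K_2$.
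\end{enumerate}
\end{remark}

\subsection{Application: general fields in top degree}\label{ss:general}

Let now $K$ be any complete discrete valuation field of mixed characteristic $(0,p)$. Its \emph{constant field} $k$ is the algebraic closure in $K$ of $W(\bigcap_nF^{p^n})[1/p]$.

\begin{theorem}[cf.\ \S\ref{sec:general}]\label{thm:intro3}
Suppose $F$ is separably closed and $[F:F^p]=p^r$ with $1\leq r<\infty$. Then the ramification index of $K$ over its constant field $k$ is a power $p^w$, and there is an integer $m_1$ such that the following hold for all large $m$.
\begin{enumerate}
\item If $m\not\equiv m_1\pmod{p^w}$, then $\gr^mK_{r+1}(K)=0$.
\item If $m=m_1+jp^w$, then there are surjections
\[
\Omega_F^r/B^r_{s(j)}\twoheadrightarrow\gr^mK_{r+1}(K)\twoheadrightarrow\Omega_F^r/B^r_{s(j)+w}\neq0,
\]
where $s$ is the function attached to $k$.
\end{enumerate}
In particular, $K$ is standard over $k$ if and only if $\gr^mK_{r+1}(K)\neq0$ for all large $m$.
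\end{theorem}

\begin{remark}\label{rem:scope}
\begin{enumerate}
\item Kurihara \cite{Kur04} found that for the field obtained by adjoining $\sqrt[p]{pT}$ to the Gauss completion of $\mathbb Q_p(T)$, the large jumps on $K_2$ are the multiples of $p$. Theorem \ref{thm:intro3} shows that this is the general pattern. The principle that deep abelian ramification comes from constants goes back to Miki \cite{Mik74}; see also \cite{Kur87}.
\item We do not solve the problem for all fields. We say nothing about $p=2$, and for non-standard $K$ we prove only Theorem \ref{thm:intro3}. For standard $K$ with $F$ not separably closed, at exceptional levels we obtain only a surjection $\gr^mK_q(K)\to\Coker\vartheta_m$. Finally, for general $k$, the function $\varepsilon$ and the invariants below $m_0$ are given by an algorithm, not by a closed formula.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
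The paper has three parts.
\begin{itemize}
\item \S\ref{sec:module} and \S\ref{sec:period} involve only the field $k$. There we construct the module $R$, define the invariants, and prove Theorem \ref{thm:intro2}.
\item In \S\ref{sec:relations} and \S\ref{sec:complete} we identify the leading terms of $R$ with the relations in $\gr^mK_q(K)$, which proves Theorem \ref{thm:intro1}.
\item In \S\ref{sec:general} we deduce Theorem \ref{thm:intro3}.
\end{itemize}

\subsection{Notations and conventions}

\begin{notation}\label{nota:forms}
The inverse Cartier operator is the isomorphism from $\Omega_F^j$ to closed $j$-forms modulo exact ones given by $x\eta\mapsto x^p\eta$. Here and below, $\eta$ denotes a wedge product of forms $\dlog y$ with $y\in F^\times$. The group $B_s^j$ is generated by the $j$-forms $x^{p^n}\dlog x\wedge\eta$ with $n<s$, and $C^{-s}\colon\Omega_F^j\to\Omega_F^j/B_s^j$ is well defined. For $K$ standard over $k$ and $m\geq1$, \cite[\S4]{BK86} provides a surjective homomorphism $\rho_m\colon\Omega_F^{q-1}\oplus\Omega_F^{q-2}\to\gr^mK_q(K)$ with
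\begin{align*}
(x\dlog y_1\wedge\dots\wedge\dlog y_{q-1},\,0)&\mapsto\{1+\pi^m\tilde x,\tilde y_1,\dots,\tilde y_{q-1}\},\\
(0,\,x\dlog y_1\wedge\dots\wedge\dlog y_{q-2})&\mapsto\{1+\pi^m\tilde x,\pi,\tilde y_1,\dots,\tilde y_{q-2}\},
\end{align*}
where tildes denote lifts. For $m>e_0$ we have $pU^mK_q(K)=U^{m+e}K_q(K)$.
\end{notation}

\begin{notation}
Let $\fm=\pi\cO_k$ and $\gs=W[[u]]$. Let $\varphi$ be the Frobenius of $\gs$ with $\varphi(u)=u^p$, and let $\partial=u\frac{d}{du}$, so that $\partial\varphi=p\varphi\partial$. Write $E=u^e-p\xi$ with $\xi\in\gs^\times$. Let
\[
D=\Bigl\{\sum_{i\geq0}x_i\,u^i/p^{\lfloor i/pe\rfloor}: x_i\in W\Bigr\},
\]
and let $D_+\subset D$ consist of the series without constant term. The ring $D$ is stable under $\varphi$ and $\partial$, it contains $\varphi(E)/p$, and its elements converge at $u=\pi$. Sequences are indexed by $n\geq0$, terms of negative index are zero, and $\one_n$ is the $n$-th unit sequence.
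\end{notation}

\section{The module of relations}\label{sec:module}

In this section we attach to $E$ a module $R$, and determine the shape of its leading terms.

\subsection{Construction and first properties}

\begin{construction}\label{cons:R}
Given a sequence $c=(c_n)$ in $D[1/p]$, define
\[
f_n=c_n+p^{-2}\varphi(f_{n-1}),\qquad g_n=p^nf_n(\pi),\qquad h_n=(\partial f_n)(\pi),
\]
and put $r(c)=(g,h)=(g(c),h(c))$.
\begin{enumerate}
\item Let $R$ be the group of all $r(c)$ with $c_n\in u\gs$ for every $n$. Let $R^0\subset R$ be the subgroup obtained from finitely supported $c$.
\item Let $x\in W$ and a symbol $\sigma$ act on the right by $(cx)_n=\varphi^n(x)c_n$ and $(c\sigma)_n=c_{n-1}$. Then
\[
r(cx)=(\varphi^n(x)g_n,\varphi^n(x)h_n)_n,\qquad r(c\sigma)=(pg_{n-1},h_{n-1})_n .
\]
This makes $R$ and $R^0$ modules over a skew polynomial ring $\Lambda=W[\sigma]$. The ring $\Lambda$ is noetherian, because $\kappa$ is perfect.
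\item The \emph{level} of a sequence in $k$, or of a pair of sequences, is the least valuation of its terms. If $(g,h)$ has level $\geq m$, its \emph{leading term at level $m$} is the pair $(a,b)$ of sequences in $\kappa$ defined by
\[
a_n^{p^n}=g_n/\pi^m\bmod\pi,\qquad b_n^{p^n}=h_n/\pi^m\bmod\pi .
\]
Let $\Gamma_m$ be the $\kappa$-vector space of leading terms at level $m$ of elements of $R$.
\end{enumerate}
\end{construction}

Let $\theta\in W$ be a Teichm\"uller representative. For $c=\theta u^i\one_n$ the terms of $r(c)$ of index $<n$ vanish, and
\begin{equation}\label{eq:generator}
g_{n+j}=p^{n}\cdot p^{-j}(\theta\pi^i)^{p^j},\qquad h_{n+j}=i\cdot p^{-j}(\theta\pi^i)^{p^j}\qquad(j\geq0).
\end{equation}
The valuation $ip^j-je$ changes by $(p-1)(ip^j-e_0)$ when $j$ increases by one. Hence $r(c)$ has level $\geq i$ if $i>e_0$ and all $c_n$ lie in $u^i\gs$. Also $h_n\to0$ for elements of $R^0$. Finally, there is a constant $Q$ such that
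\begin{equation}\label{eq:bound}
v(g_n)\geq ne-Q,\qquad v(h_n)\geq-Q\qquad\text{for all }(g,h)\in R .
\end{equation}

\begin{lemma}\label{lem:basic}
Write $m=\bar m+\ell e$ and $\mu=\mu(m)$. Then $R^0$ has elements with the following leading terms at level $m$.
\begin{enumerate}
\item For $\ell\geq0$ and $0\leq j<\mu$: a pair $(a,0)$, where the last non-zero term of $a$ is $a_j$.
\item For $\ell\geq0$: a pair $(a,b)$, where $a$ and $b$ both have support $\{\mu\}$ if $\bar m\neq e'$, and $\{\mu-1,\mu\}$ if $\bar m=e'$.
\item For $\ell\geq-\mu$ and $n\geq1$: a pair $(0,b)$, where $b$ has support $\{n+\mu\}$ if $\bar m\neq e'$, and $\{n+\mu-1,n+\mu\}$ if $\bar m=e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c=p^{\ell+j}u^{i}\one_n$ with $i=\bar m/p^j$ and $0\leq j\leq\mu$. The sequence $(p^{\ell+j-j'}\pi^{ip^{j'}})_{j'\geq0}$ has level $m$. This level is attained at $j'=j$, also at $j'=j-1$ if $\bar m=e'$ and $j\geq1$, and nowhere else. Now apply \eqref{eq:generator}, with $n=0$ and $j<\mu$ for (1), with $n=0$ and $j=\mu$ for (2), and with $n\geq1$ and $j=\mu$ for (3).
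\end{proof}

Put $i_*=\lceil2e_0\rceil$ and $m_*=i_*+e+\delta$. Since $p\geq3$, we have $i_*\leq e$ and $m_0\leq m_*\leq m_0+e$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $c_n\in D_+$ for all $n$, then $r(c)\in R$.
\item $R$ contains $(p^nx_n,y_n)_n$ whenever all $x_n,y_n$ lie in $\fm^{m_*}$. It contains $(p^nx_n,0)_n$ whenever all $x_n$ lie in $p^2W$.
\item If $m>2e_0+e+\delta$, then $(0,\one_0)$ is the leading term at level $m$ of an element of $R^0$.
\item If $(g,h)\in R$ and $g_0=h_0=0$, then $(g,h)\in R\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in D$ put $\ev(f)=(f(\pi),(\partial f)(\pi))$. This is a ring homomorphism to the dual numbers over $\cO_k$, and its kernel on $\gs$ is $E^2\gs$. In $\gs[1/p]$, modulo $E^2$,
\begin{equation}\label{eq:congruences}
u^{pe}/p\equiv p^{p-1}\xi^{p-1}(\xi+E),\qquad u^{2e}/p\equiv2\xi u^e-p\xi^2 .
\end{equation}
The first congruence gives $\ev(D)=\ev(\gs)$. For an integer $i\geq2e_0$, consider the ideal $\fc_i=u^i(p,u^e,u^{2e}/p)D$. The second congruence gives $\ev(\fc_i)=\ev(u^i(p,E)\gs)$. The map $p^{-2}\varphi$ sends the three generators of $\fc_i$ into $(u^{pi}/p)D$, and therefore
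\[
p^{-2}\varphi(\fc_i)\subset\fc_{pi-2e}\subset\fc_i .
\]
So, given any sequence $(f'_n)$ in $\fc_i$, we can choose $c_n\in u^i(p,E)\gs$ one at a time such that $\ev(f_n)=\ev(f'_n)$. This shows that
\begin{equation}\label{eq:cinR}
(p^nf'_n(\pi),(\partial f'_n)(\pi))_n\in R\qquad\text{if all }f'_n\in\fc_{i_*}.
\end{equation}

(1) We have $D_+=u\gs+(u^{pe}/p)D\subset u\gs+\fc_{i_*}$. If all $c_n$ lie in $\fc_{i_*}$, then so do all $f_n$, and \eqref{eq:cinR} applies.

(2) The group $\ev(u^{i_*}E\gs+u^{m_*}\gs)$ equals $\fm^{m_*}\oplus\fm^{m_*}$, since $v((\partial E)(\pi))=e+\delta$. By \eqref{eq:congruences}, $p^2\xi^2\equiv u^e(2p\xi-u^e)$ modulo $E^2$, and the right side lies in $\fc_{i_*}$. Apply \eqref{eq:cinR}.

(3) Take $i=m-e-\delta>2e_0$ and $f'=u^iE\one_0$. The construction above can be done with $c_n\in u^{i_n}(p,E)\gs$, where $i_0=i$ and $i_{n+1}=pi_n-2e$. As $i_n\to\infty$, truncating $c$ far enough does not change the leading term. That term is a non-zero multiple of $(0,\one_0)$.

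(4) Here $c_0\in uE^2\gs$, so $p^{-2}\varphi(c_0)\in D_+$. Then $(g,h)=r(c')\sigma$ for $c'=(c_1+p^{-2}\varphi(c_0),c_2,c_3,\dots)$, and $r(c')\in R$ by (1).
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
For each $m\geq1$ there is $n_1\geq0$ with the following property. Let $N\geq n_1$, and let $c$ be a sequence in $u\gs$ with $v(h_n(c))\geq m$ for $n<N$. Then there is a finitely supported sequence $c'$ in $u\gs$ such that $c'_n=c_n$ for $n<N-n_1$, $h(c')$ has level $\geq m$, and $g(c)-g(c')$ has level $\geq(N-n_1)e-Q$.

In particular, given $(a,b)\in\Gamma_m$ and $n_0\geq0$, some element of $R^0$ has leading term $(a,b')$ at level $m$, with $b'_n=b_n$ for $n<n_0$.
\end{lemma}
\begin{proof}
Let $X$ be the $\Lambda$-module of finitely supported sequences in $\fm^{-Q}/\fm^m$, with $\sigma$ acting by the shift. Let $Y\subset X$ be the image of $R^0$ under $(g,h)\mapsto h$. As $X$ is noetherian, the $\sigma$-power torsion of $X/Y$ is killed by some $\sigma^{n_1}$.

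Let $c^{(1)}$ be the truncation of $c$ to indices $<N$. In $X$ we have $h(c^{(1)})=x\sigma^N$ for some $x$. Hence $x\sigma^{n_1}=h(c^{(2)})$ for some finitely supported $c^{(2)}$. Take $c'=c^{(1)}-c^{(2)}\sigma^{N-n_1}$. The bound on $g(c)-g(c')$ follows from \eqref{eq:bound}. For the last assertion, take $N$ large.
\end{proof}

\subsection{Shape of the leading terms}

\begin{prop}\label{prop:shape}
Let $m>e_0$. There are unique integers $\alpha=\alpha(m)\geq0$ and $s=s(m)\geq0$, and a unique $\beta=\beta(m)\in\kappa$, such that
\[
\Gamma_m=\{(a,b): a_n=0\text{ for }n>s,\quad b_n=0\text{ for }n<\alpha,\quad a_s=\beta b_\alpha\}.
\]
We have $\alpha\leq\mu(m)\leq s$. If $\beta=0$, then $s>\mu(m)$.
\end{prop}
\begin{proof}
Let $\alpha$ be the least index for which some $(a,b)\in\Gamma_m$ has $b_\alpha\neq0$. By Lemma \ref{lem:basic}(2) it exists and is at most $\mu(m)$. Suppose this $(a,b)$ comes from $r(c)$, and consider the sequences $\sum_{n\geq1}cx_n\sigma^n$ with $x_n\in W$. Their $g$-components have level $>m$. Choosing the $x_n$ successively, we see that $\Gamma_m$ contains $(0,b')$ for every $b'$ supported in indices $>\alpha$.

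Next we claim that
\begin{equation}\label{eq:shift}
(a,b)\in\Gamma_m\quad\Longrightarrow\quad\bigl((a_{n+1}^p)_n,\,0\bigr)\in\Gamma_m .
\end{equation}
Let $r(c)=(g,h)\in R$ have level $\geq m$. Since $c_0(\pi)=g_0$, we can write $c_0=u^mx+uEy$ with $x,y\in\gs$. The sequence $(pf_{n+1})_n$ is the one attached to
\[
c'=\bigl(pc_1+p^{-1}\varphi(uEy),\ pc_2,\ pc_3,\dots\bigr)+p^{-1}\varphi(u^mx)\one_0 ,
\]
so $r(c')=(g_{n+1},ph_{n+1})_n$. The first summand of $c'$ contributes an element of $R$, by Lemma \ref{lem:lattice}(1). The second contributes a pair of level $\geq pm-e>m$. This proves \eqref{eq:shift}.

The space $\{a:(a,0)\in\Gamma_m\}$ is supported in a bounded range by \eqref{eq:bound}, and is stable under the shift in \eqref{eq:shift}. So it consists of all sequences supported in indices $<s$, for some $s$. We have $s\geq\mu(m)$ by Lemma \ref{lem:basic}(1).

Now let $(a,b)\in\Gamma_m$ be arbitrary. By \eqref{eq:shift}, $a_n=0$ for $n>s$. If $b_\alpha=0$, then $(a,0)\in\Gamma_m$ by the first paragraph, so $a_s=0$. Hence $a_s=\beta b_\alpha$ on $\Gamma_m$ for a unique $\beta$, and the description of $\Gamma_m$ follows. If $\beta=0$, then Lemma \ref{lem:basic}(2) forces $s>\mu(m)$.
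\end{proof}

\begin{remark}[Computing the invariants]\label{rem:algorithm}
Fix $m>e_0$, and work modulo pairs of level $>m$. Then $R^0$ is generated over $\Lambda$ by the $m$ explicit vectors $r(u^i\one_0)$, $1\leq i\leq m$, of \eqref{eq:generator}. Suppose we have generators of the submodule of level $\geq m'$. The relations among their leading terms at level $m'$ are found by row reduction over the Euclidean ring $\Lambda/p=\kappa[\sigma]$. Lifts of these relations, together with $p$ times the generators, generate the submodule of level $\geq m'+1$.

Starting from $m'=-Q$, we reach level $m$ in finitely many steps. By Lemma \ref{lem:approx}, $\Gamma_m$ is the closure of the resulting module of leading terms. So $\alpha,s,\beta$ can be read off after discarding the $b_n$ with $n>\mu(m)$.
\end{remark}

\section{Periodicity and the different}\label{sec:period}

In this section we evaluate the invariants for $m\geq m_0$.

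\subsection{Periodicity}

\begin{prop}\label{prop:period}
\begin{enumerate}
\item If $m\geq m_0$, then $\alpha(m)=0$ and $\beta(m)=0$. If $m>m_0$, then $(0,\one_0)$ is the leading term at level $m$ of an element of $R^0$.
\item If $m\geq m_0-1$, then $s(m+e)\geq s(m)+1$. Equality holds if $m\geq m_0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $i=m-e-\delta$. By the definition of $m_0$, we have $i>e_0$ and $(p-1)i\geq e+\min(\delta,e)$. The second inequality is strict if $m>m_0$. If $\delta\geq e$, we conclude by Lemma \ref{lem:lattice}(2),(3).

Suppose $\delta<e$, so that $pi\geq m$. Consider $(g,h)=r(u^iE\one_0)$. We have $g_0=0$ and $v(h_0)=m$. Both $u^iE$ and $\partial(u^iE)$ lie in $u^i(u^e,p)\gs$. So for $j\geq1$, the terms $g_j$ and $h_j$ have valuation at least $ip^j+e-je$. This bound is $pi$ for $j=1$ and is larger for $j\geq2$. If $pi>m$, in particular if $m>m_0$, we are done.

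Suppose $pi=m$. We still get $\alpha(m)=0$. Here $\delta>0$, so $p$ divides $e$ as well as $m$. Thus $\mu(m)\geq1$, and $\mu(m)\geq2$ if $\bar m=e'$. The element of Lemma \ref{lem:basic}(2) therefore has $b_0=0$ and $a_{\mu(m)}\neq0$, which forces $s(m)>\mu(m)\geq1$. The leading term of $(g,h)$ now has $a_{s(m)}=0$ and $b_0\neq0$, so $\beta(m)=0$.

(2) If $s(m)=0$, the inequality follows from (1) and the last assertion of Proposition \ref{prop:shape}. Otherwise choose $(g,h)\in R$ with leading term $(\one_{s(m)-1},0)$ at level $m$. By (1), we can add elements of level $>m$ to make $h$ of level $>m+e$. Then the leading term of $(g,h)\sigma$ at level $m+e$ is a non-zero multiple of $(\one_{s(m)},0)$. So $s(m+e)\geq s(m)+1$.

Conversely, let $m\geq m_0$, and let $(g,h)\in R$ have leading term $(\one_n,0)$ at level $m+e$, with $n\geq1$. As $m+e\geq m_*$, Lemma \ref{lem:lattice}(2) lets us assume $h=0$ and $g_0=0$. By Lemma \ref{lem:lattice}(4), $R$ then contains $(g_{j+1}/p,0)_j$. So $(\one_{n-1},0)\in\Gamma_m$, and $s(m+e)\leq s(m)+1$.
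\end{proof}

\subsection{The sum over a period}

We shall use the identity
\begin{equation}\label{eq:mu}
\sum_{e_0<i\leq e'}v_p(i)=\lfloor e_0\rfloor .
\end{equation}
It holds because each integer in $[1,e_0]$ is of the form $i/p^j$, with $e_0<i\leq e'$ and $j\geq1$, in exactly one way.

\begin{theorem}\label{thm:sum}
For $M\geq m_0-1$, we have $\sum_{m=M+1}^{M+e}s(m)=M-\delta$.
\end{theorem}
\begin{proof}
By periodicity, both sides increase by one with $M$. So we may fix some $M\geq m_*$. We let $N\to\infty$; the implied constants below do not depend on $N$.

Let $W$ act on the $n$-th coordinate of $k^N$ through $\varphi^n$. For a $W$-lattice $X$ in $k^N$, resp.\ in $k^N\oplus k^N$, let $\chi(X)\in\bZ$ be its colength relative to $\fm^{\oplus N}$, resp.\ $\fm^{\oplus2N}$. Filtering by level gives, for $X\subset k^N$,
\begin{equation}\label{eq:chi}
\chi(X)=\sum_{m\geq1}(N-\dim_\kappa\gr^mX)-\sum_{m\leq0}\dim_\kappa\gr^mX .
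\end{equation}
Let $R_N$ be the projection of $R$ to indices $<N$. Let $H_N$ be the image and $G_N$ the kernel of $(g,h)\mapsto h$ on $R_N$. These are lattices by \eqref{eq:bound} and Lemma \ref{lem:lattice}(2), and $\chi(R_N)=\chi(G_N)+\chi(H_N)$.

\emph{Step 1: the colength of $R_N$.} By Lemma \ref{lem:lattice}(4), the kernel of $R_{n+1}\to R_n$ is $\{(p^nf(\pi),(\partial f)(\pi)):f\in u\gs\}$. The first projection of this group is $p^n\fm$. The kernel of that projection comes from $uE\gs$ and equals $\pi E'(\pi)\fm$. Therefore
\[
\chi(R_N)=\sum_{n=0}^{N-1}(ne+e+\delta)=e\frac{N(N+1)}2+\delta N .
\]

\emph{Step 2: $\chi(H_N)=O(1)$.} Map the Witt vectors $W_N(\fm)$ to $k^N$ by taking $p^{-n}$ times the $n$-th ghost component. This map is additive and unitriangular, so its image is a lattice of colength $0$. By \eqref{eq:generator}, the image contains $H_N$. Hence $\chi(H_N)\geq0$.

On the other hand, $\dim\gr^mH_N\geq N-\mu(m)-1$ for $m\geq\bar m-\mu(m)e$, by Lemma \ref{lem:basic}(3). This dimension equals $N$ for $m\geq m_*$, by Lemma \ref{lem:lattice}(2). Summing \eqref{eq:chi} one residue class at a time, we get
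\[
\chi(H_N)\leq N\sum_{e_0<i\leq e'}\bigl(\lceil i/e\rceil-1-v_p(i)\bigr)+O(1).
\]
The sum vanishes by \eqref{eq:mu}, since $e'<2e$ and exactly $\lfloor e_0\rfloor$ of these $i$ exceed $e$.

\emph{Step 3: the graded pieces of $G_N$.} Let $n_1$ be the constant of Lemma \ref{lem:approx} for the level $m_*$. We claim that
\[
\dim\gr^mG_N=s(m)\qquad\text{for }m_*\leq m<(N-n_1)e-Q .
\]
In this range, the $g_n$ with $n\geq N$ have valuation $>m$ by \eqref{eq:bound}. If $(g,h)\in R$ has leading term $(a,0)$ at level $m$, then $(g,0)\in R$ by Lemma \ref{lem:lattice}(2). So $a$ occurs in $\gr^mG_N$.

Conversely, suppose $r(c)\in R$ satisfies $h_n=0$ and $v(g_n)\geq m$ for $n<N$. Take $c'$ as in Lemma \ref{lem:approx} for the level $m_*$. Then $(g(c'),0)\in R$ by Lemma \ref{lem:lattice}(2), and $g(c')$ has the same leading term as $g(c)$. This proves the claim.

For $m\leq M$, the dimension of $\gr^mG_N$ is $O(1)$ by \eqref{eq:bound}, and it is zero for $m<-Q$. The levels $m\geq(N-n_1)e-Q$ contribute $O(1)$ in total to \eqref{eq:chi}, because $G_N\supset\bigoplus_{n<N}p^n\fm^{m_*}$. Using periodicity, we obtain
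\begin{align*}
\chi(G_N)&=MN+\sum_{m>M}\max(N-s(m),0)+O(1)\\
&=MN+e\frac{N(N+1)}2-N\sum_{m=M+1}^{M+e}s(m)+O(1).
\end{align*}
Comparing the coefficients of $N$ with Steps 1 and 2 proves the theorem.
\end{proof}

\begin{cor}\label{cor:formula}
Theorem \ref{thm:intro2}(2) holds. In particular, if $\delta\leq1$ and $m>e'+\delta$, then
\[
\alpha(m)=0,\qquad\beta(m)=0,\qquad s(m)=\mu(m)+\Bigl\lceil\frac{m-e'-\delta}e\Bigr\rceil .
\]
If $\delta=1$, then at the remaining level $m=\lfloor e'\rfloor+1$ we have $\alpha(m)=s(m)=\mu(m)$ and $\beta(m)\neq0$.
\end{cor}
\begin{proof}
For $m\geq m_0$, define $\varepsilon(m)$ by the formula in Theorem \ref{thm:intro2}(2). It has period $e$ by Proposition \ref{prop:period}. It is non-negative because $s(m)>\mu(m)$ for $m_0\leq m<m_0+e$. By Theorem \ref{thm:sum} and \eqref{eq:mu}, its values add up to $m_0-1-\delta-\lfloor e_0\rfloor-e=\gamma$.

Let $\delta=1$ and $m=\lfloor e'\rfloor+1=m_0-1$. Then $s(m)\leq s(m+e)-1=\mu(m)$, so $s(m)=\mu(m)$. Since $e>1$, we have $\bar m\neq e'$. Now Lemma \ref{lem:basic}(2) forces $\alpha(m)=\mu(m)$ and $\beta(m)\neq0$.
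\end{proof}

\section{Relations in Milnor $K$-theory}\label{sec:relations}

In this section and the next, $K$ is standard over $k$, $q\geq2$ and $m>e_0$. We write $\alpha,s,\beta$ for $\alpha(m),s(m),\beta(m)$. Let $\mathcal N_m$ be the kernel of $\Omega_F^{q-1}\oplus\Omega_F^{q-2}\to\Coker\vartheta_m$. Here we show that $\mathcal N_m$ consists of relations.

\begin{lemma}\label{lem:AH}
Let $(a,b)$ be the leading term at level $m$ of an element of $R^0$. Then for $x\in F^\times$ and $\eta$ of degree $q-2$,
\[
\rho_m\Bigl(\sum_n(a_nx)^{p^n}\dlog x\wedge\eta,\ \sum_n(b_nx)^{p^n}\eta\Bigr)=0 .
\]
\end{lemma}
\begin{proof}
By taking products with symbols, we may assume $q=2$. We compute in $U^1K_2(K)/U^{m+1}K_2(K)$, which is killed by a power of $p$. Recall that
\[
\AH(y)=\exp\sum_{j\geq0}y^{p^j}/p^j
\]
is a product of $\bZ_p$-powers of the $1-y^j$ with $p\nmid j$. Since $j\{1-y^j,y\}=0$, we have $\{\AH(y),y\}=0$ for $0\neq y\in\fm_K$. Take $y=\theta\pi^i\tilde x^{p^n}$. As $\theta$ has $p$-power roots of every order, we get
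\begin{equation}\label{eq:AH}
\{\AH(y)^{p^n},\tilde x\}+\{\AH(y)^i,\pi\}=0 .
\end{equation}

Up to a pair of level $>m$, the given element of $R^0$ is an integral linear combination $(g,h)$ of the elements $r(\theta u^i\one_n)$. Form the corresponding products $G(T)$ of the $\AH(\theta\pi^iT^{p^n})^{p^n}$, and $H(T)$ of the $\AH(\theta\pi^iT^{p^n})^{i}$. These lie in $1+\pi T\cO_k\langle T\rangle$. By \eqref{eq:AH},
\[
\{G(\tilde x),\tilde x\}+\{H(\tilde x),\pi\}=0 .
\]
By \eqref{eq:generator}, $\log G=\sum g_nT^{p^n}$ and $\log H=\sum h_nT^{p^n}$ as formal power series. These have coefficients in $\fm^m$, and $m>e_0$. Thus $G\equiv1+\sum g_nT^{p^n}$ and $H\equiv1+\sum h_nT^{p^n}$ modulo $\pi^{m+1}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
If $m$ is not exceptional, or if $F$ is separably closed, then $\mathcal N_m\subset\ker\rho_m$.
\end{prop}
\begin{proof}
We first claim that there is $n_0$ with $\rho_m(0,x^{p^{n_0}}\eta)=0$ for all $x\in F$ and all $\eta$. If $m$ is not exceptional, then Lemma \ref{lem:basic}(3) or Proposition \ref{prop:period}(1) gives an element of $R^0$ with leading term $(0,\one_n)$ for some $n$. The claim then follows from Lemma \ref{lem:AH}. If $m$ is exceptional, Lemmas \ref{lem:basic}(3) and \ref{lem:AH} give $\rho_m(0,(b'x^p+b''x)^{p^{\mu(m)}}\eta)=0$ for some $b',b''\in\kappa^\times$. The claim follows because $x\mapsto b'x^p+b''x$ is surjective on a separably closed field.

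By the claim and Lemma \ref{lem:approx}, the conclusion of Lemma \ref{lem:AH} holds for every finitely supported $(a,b)\in\Gamma_m$. Taking $(\one_n,0)$ with $n<s$, we see that $\rho_m$ kills $B_s^{q-1}\oplus0$. When $q\geq3$, the same fact in degree $q-1$, multiplied by $\pi$, shows that $\rho_m$ kills $0\oplus B_s^{q-2}$. When $q=2$ this group is zero. As $\alpha\leq s$, it contains $0\oplus B_\alpha^{q-2}$. Finally, the pair $(\beta\one_s,\one_\alpha)$ gives the relation $\vartheta_m(x\eta)$. These elements generate $\mathcal N_m$.
\end{proof}

\section{Completeness of the relations}\label{sec:complete}

In this section we prove that $\ker\rho_m\subset\mathcal N_m$. This holds for every $F$ and every $m>e_0$.

\subsection{Expansions of differential forms}

\begin{construction}\label{cons:expansion}
Lift a $p$-basis of $F$ to elements $t_i\in\cO_K$. Let $A\subset\cO_K$ be the Cohen ring containing them. Then $W\subset A$ and $\cO_K=A[[u]]/(E)$. Let $\varphi$ be the Frobenius lift on $A$ with $\varphi(t_i)=t_i^p$.

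Let $\Omega^j$ be the $p$-adic completion of $\Omega^j_{A/W}$. It has the topological $A$-basis $\dlog t_J=\bigwedge_{i\in J}\dlog t_i$, $|J|=j$. On $\Omega^j$ put $\phi=\varphi/p^j$. This operator fixes each $\dlog t_J$, satisfies $d\phi=p\phi d$, and induces $C^{-1}$ modulo $p$.

Lift a $\kappa$-basis of a complement to the closed forms in $\Omega_F^j$, and let $P^j\subset\Omega^j$ be the closed $W$-span of the lifts. Put $P^{-1}=0$. The map
\[
P^j\oplus P^{j-1}\oplus\Omega^j\to\Omega^j,\qquad(x,y,z)\mapsto x+dy+\phi z
\]
is bijective modulo $p$ by the Cartier isomorphism, and hence is bijective. So each $x\in\Omega^j$ has unique components $x_n\in P^j$ and $\dot x_n\in P^{j-1}$ such that
\begin{equation}\label{eq:expansion}
x\equiv\sum_{n<N}\phi^n(x_n+d\dot x_n)\pmod{\phi^N\Omega^j}\qquad\text{for all }N .
\end{equation}
The same holds modulo $p$, that is, in $\Omega^j_F$.

Let $\lambda\colon P^j\to W$ be $W$-linear. Define $W$-linear maps
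\[
\lambda_n\colon\Omega^j\to W,\quad x\mapsto\varphi^n(\lambda(x_n)),\qquad\qquad\dot\lambda_n\colon\Omega^{j+1}\to W,\quad x\mapsto\varphi^n(\lambda(\dot x_n)).
\]
They satisfy
\begin{equation}\label{eq:lambda}
\lambda_n\phi=\varphi\lambda_{n-1},\qquad\dot\lambda_n\phi=\varphi\dot\lambda_{n-1},\qquad\lambda_nd=0,\qquad\dot\lambda_nd=p^n\lambda_n .
\end{equation}
Note that the maps $\lambda$, taken modulo $p$, separate the elements of $P^j/p$.
\end{construction}

\subsection{The syntomic symbol}

\begin{construction}\label{cons:Phi}
Put $S=A[[u]]$ and
\[
\Omega_D^j=\prod_{i\geq0}\frac{u^i}{p^{\lfloor i/pe\rfloor}}\bigl(\Omega^j\oplus\dlog u\wedge\Omega^{j-1}\bigr).
\]
Let $\Omega_S^j\subset\Omega_D^j$ be the same product without denominators. Extend $\phi$ multiplicatively by $\phi(u)=u^p$ and $\phi(\dlog u)=\dlog u$. Let $\mathcal J$ be the group of $\zeta\in\Omega_D^{q-1}$ whose coefficients vanish at $u=\pi$ and which satisfy $\phi\zeta\in p\Omega_D^{q-1}$.

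For $x\in S[1/u]^\times$ put $l(x)=p^{-1}\log(x^p/\varphi(x))\in S$, so that $dl(x)=(1-\phi)\dlog x$. Define
\[
\Phi(x_1,\dots,x_q)=\sum_{i=1}^q(-1)^{i-1}l(x_i)\,\phi\Bigl(\bigwedge_{j<i}\dlog x_j\Bigr)\wedge\bigwedge_{j>i}\dlog x_j\ \in\Omega_S^{q-1}.
\]
This is multilinear, and $d\Phi=(1-\phi)\bigwedge_j\dlog x_j$.
\end{construction}

The expression $\Phi$ and its Steinberg property are due to Vostokov \cite{Vos85} and Kato \cite{Kat91}. We include a proof of the version that we need; it uses the modified dilogarithm of \cite{Col82}.

\begin{lemma}\label{lem:symbol}
Applying $\Phi$ to lifts of the entries of symbols defines a homomorphism
\[
K_q(K)\to\Omega_D^{q-1}\big/\bigl(d\Omega_D^{q-2}+(1-\phi/p)\mathcal J\bigr).
\]
\end{lemma}
\begin{proof}
The $i$-th and $(i+1)$-st terms of $\Phi$ add up to $\pm\Phi(x_i,x_{i+1})$ wedged with closed forms. Every other term contains $\dlog x_i\wedge\dlog x_{i+1}$ or its image under $\phi$. Since $\Phi(x,y)+\Phi(y,x)=d(l(x)l(y))$, the map $\Phi$ is skew-symmetric modulo exact forms. As $p$ is odd and $l(-1)=0$, it is exact when two adjacent entries are $x$ and $-x$.

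\emph{Independence of lifts.} The map $S[1/u]^\times\to K^\times$ is surjective with kernel $1+ES$. Let $x_1\in1+ES$ and $z=\log x_1$. Then $z$ and $\varphi(z)/p$ lie in $\Omega_D^0$, and $z(\pi)=0$. Put $\omega=\bigwedge_{j\geq2}\dlog x_j$ and $\Phi'=\Phi(x_2,\dots,x_q)$. Then $z\omega\in\mathcal J$, and
\[
\Phi(x_1,\dots,x_q)=l(x_1)\omega-\phi(\dlog x_1)\wedge\Phi'=(1-\phi/p)(z\omega)-d\bigl(p^{-1}\varphi(z)\Phi'\bigr).
\]

\emph{The Steinberg relation.} By the first paragraph and the identity $1-x=-x(1-x^{-1})$, it suffices to treat pairs $(1-x,x)$ with $1-x\in\cO_K^\times$. Lift $x$ to $S\cap S[1/u]^\times$. We must show that $\Phi(1-x,x)$ is exact. Write $w=l(x)$ and $x'=\varphi(x)=x^p\exp(-pw)$, and put
\[
\Psi=\sum_{p\nmid n}\frac{x^n}{n^2}+\sum_{n\geq2}\frac{p^{n-2}w^n}{n!}\Li_{2-n}(x').
\]
Regard $x$ and $w$ as variables. Then $\Psi$ lies in the $p$-adic completion of $\bZ_p[x,w,(1-x)^{-1}]$. Indeed, the first sum is congruent to $(1-x^{p^j})^{-1}\sum_{n<p^j,\,p\nmid n}x^n/n^2$ modulo $p^j$. In the second sum, $\Li_{2-n}(x')\in\bZ[x',(1-x')^{-1}]$, and $p^{n-2}/n!$ is a null sequence in $\bZ_p$. So $\Psi$ specializes to an element of $S$.

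As power series in $x$, Taylor's formula gives
\[
\Psi=\Li_2(x)-p^{-2}\Li_2(x')-p^{-1}w\Li_1(x').
\]
Differentiating, we find $d\Psi=-l(1-x)\dlog x+w\,\phi(\dlog(1-x))=-\Phi(1-x,x)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
We have $\ker\rho_m\subset\mathcal N_m$. Hence there is a surjection $\gr^mK_q(K)\to\Coker\vartheta_m$, and it is bijective if $m$ is not exceptional or if $F$ is separably closed.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:upper}, only the first assertion needs proof. Let $(\omega,\psi)\in\ker\rho_m$. A sum of symbols representing $\rho_m(\omega,\psi)$, plus suitable symbols with first entry in $1+\fm_K^{m+1}$, vanishes in $K_q(K)$. Lift the first entries to $1+u^mA$ and $1+u^{m+1}S$ respectively. In the symbols representing $\rho_m(\omega,\psi)$, take the other entries in $A^\times\cup\{u\}$.

For $x\in S$ we have $l(1+u^mx)\equiv u^mx$ and $\phi(\dlog(1+u^mx))\equiv0$ modulo $u^{m+1}$. So Lemma \ref{lem:symbol} gives an equation
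\begin{equation}\label{eq:y}
y=dw+(1-\phi/p)\zeta,\qquad w\in\Omega_D^{q-2},\quad\zeta\in\mathcal J,
\end{equation}
where $y\in u^m\Omega_S^{q-1}$ and $u^{-m}y\equiv\omega+\dlog u\wedge\psi$ modulo $(p,u)$. Write $y=y'+\dlog u\wedge y''$, and similarly for $w$ and $\zeta$.

\emph{Step 1: producing elements of $R$.} Let $\lambda\colon P^{q-2}\to W$ be $W$-linear. Extend $\lambda_n$ and $\dot\lambda_n$ coefficientwise in $u$. Put $c_n=\lambda_n(w')\in D$, and define $f_n$ as in Construction \ref{cons:R}. By \eqref{eq:lambda}, the two components of $dw$ are sent to $p^nc_n$ by $\dot\lambda_n$ and to $\partial c_n$ by $\lambda_n$.

For a sequence $x$ in $D$, put $L(x)_n=\sum_{j\leq n}p^{-j}\varphi^j(x_{n-j})$. This inverts the map $(x_n)\mapsto(x_n-p^{-1}\varphi(x_{n-1}))$. So \eqref{eq:y} gives
\begin{equation}\label{eq:L}
L(\dot\lambda_\bullet y')_n=p^nf_n+\dot\lambda_n(\zeta'),\qquad L(\lambda_\bullet y'')_n=\partial f_n+\lambda_n(\zeta'').
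\end{equation}
At $u=0$, the first equation shows that $p^nf_n(0)\in W$ for all $n$. This forces $f_n(0)\in p^2W$ for all $n$: otherwise $v_p(f_{n+j}(0))=v_p(f_n(0))-2j$ for all $j\geq0$, which is impossible.

Now evaluate \eqref{eq:L} at $u=\pi$, where $\zeta$ vanishes. The right side becomes $r(c-c(0))+(p^nf_n(0),0)_n$, which lies in $R$ by Lemma \ref{lem:lattice}(1),(2). On the left side, the sequences $\dot\lambda_\bullet y'$ and $\lambda_\bullet y''$ lie in $u^m\gs$, and $m>e_0$. So the left side has level $\geq m$, and only the summands with $j=0$ contribute at level $m$. We conclude that
\[
\bigl(\lambda(\dot\omega_n),\lambda(\psi_n)\bigr)_n\in\Gamma_m .
\]
Since $\lambda$ is arbitrary, Proposition \ref{prop:shape} gives
\begin{equation}\label{eq:components}
\dot\omega_n=0\ \ (n>s),\qquad\psi_n=0\ \ (n<\alpha),\qquad\dot\omega_s=\beta\psi_\alpha .
\end{equation}
Next take a $W$-linear $\lambda\colon P^{q-1}\to W$. Then $L(\lambda_\bullet y')_n=\lambda_n(\zeta')$ vanishes at $\pi$. The same argument shows that $\omega_n=0$ for all $n$.

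\emph{Step 2: conclusion.} We work in $\Omega_F^\bullet$, where $\phi^nd$ takes values in $B_{n+1}$. By \eqref{eq:expansion} and \eqref{eq:components}, we have $\psi\equiv\phi^\alpha x$ modulo $B_\alpha^{q-2}$ for some $x$ with $dx=d\psi_\alpha$. Moreover
\[
\omega\equiv\phi^sd(\beta x)+\omega^\infty\pmod{B_s^{q-1}},\qquad\omega^\infty\in\bigcap_n\phi^n\Omega_F^{q-1}=\bigoplus_JF^{p^\infty}\dlog t_J,
\]
where $F^{p^\infty}=\bigcap_nF^{p^n}$. Thus $(\omega,\psi)\equiv(\omega^\infty,0)$ modulo $\mathcal N_m$.

It remains to show that $\omega^\infty=0$. The form $C^{s+1}\omega=C^{s+1}\omega^\infty$ has coefficients in $F^{p^\infty}$ in the basis $(\dlog t_J)$. But $C^{s+1}\omega$ does not depend on the $p$-basis, so the same is true for the $p$-basis $(1+t_i)$. This change multiplies the $J$-th coefficient by $\prod_{i\in J}(1+t_i)/t_i$, which is not a $p$-th power since $J\neq\emptyset$. Hence all the coefficients vanish, and $\omega^\infty=0$.
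\end{proof}

\section{General fields in top degree}\label{sec:general}

In this section we prove Theorem \ref{thm:intro3}, by comparing $K$ with a standard subfield.

\begin{notation}
Let $K$ be as in Theorem \ref{thm:intro3}, with uniformizer $\pi_K$ and constant field $k$. The symbols $\pi$, $e$ and $s$ refer to $k$. Let $A\subset\cO_K$ be a Cohen ring containing lifts $t_1,\dots,t_r$ of a $p$-basis of $F$. The field $K_1=k\otimes_WA$ is standard over $k$, and $K/K_1$ is totally ramified.

If a prime $\ell\neq p$ divided $[K:K_1]$, then $\pi$ would be an $\ell$-th power in $K$, because $F$ is separably closed. This contradicts the definition of $k$. So $[K:K_1]=p^w$ for some $w$.

Let $\widehat\Omega^j_{\cO_K}$ be the $p$-completed module of differentials, which is finitely generated, and put $\Omega_K^j=\widehat\Omega^j_{\cO_K}[1/p]$. Then $\Omega^r_K=K\tau$, where $\tau=\bigwedge_i\dlog t_i$. Write $\Tr=\Tr_{K/K_1}$.
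\end{notation}

\begin{lemma}\label{lem:poincare}
If $x\in K$ and $\Tr x=0$, then $x\tau\in d\Omega_K^{r-1}$.
\end{lemma}
\begin{proof}
The projector $1-p^{-w}\Tr$ commutes with $d$. So it suffices to prove that $\Omega_K^r=\Omega^r_{K_1}+d\Omega_K^{r-1}$.

The residue field of $k$ is the maximal perfect subfield of $F$. By Epp's theorem \cite{Epp73, Kuh03}, there is therefore a finite extension $k'/k$ such that the field $L=K\otimes_kk'$ is standard over $k'$. It suffices to prove the assertion for $L$ and $L_1=K_1\otimes_kk'$. The residue extension of $L/L_1$ is purely inseparable.

Let $A'\subset\cO_L$ be a Cohen ring with lifted $p$-basis $y_1,\dots,y_r$, and put $\tau'=\bigwedge_i\dlog y_i$. Some $p$-power of $y_i$ is an element of $L_1^\times$ times a principal unit of $L$, and a principal unit has a logarithm. Hence $\tau'=\tau_1+d\psi$ with $\tau_1\in\Omega^r_{L_1}$ and $\psi\in\Omega_L^{r-1}$.

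Apply Construction \ref{cons:expansion} to $A'$. As $P^r=0$, the expansion \eqref{eq:expansion} gives
\[
\cO_L\tau'\subset\cO_{k'}\varphi^n(A')\tau'+p^{-n}d\widehat\Omega^{r-1}_{\cO_L}\qquad\text{for every }n .
\]
For $x\in\cO_{k'}\varphi^n(A')$ we have $x\tau'=x\tau_1+d(x\psi)-dx\wedge\psi$, and $dx$ is divisible by $p^n$. Every element of $\varphi^n(A')$ has the form $\sum_{j\leq n}p^jx_j^{p^{n-j}}$ with $x_j\in A'$. So, by pure inseparability, the distance from $x$ to $\cO_{L_1}$ tends to $0$ uniformly as $n\to\infty$.

Fix a large $n$. Then every element of $\cO_L\tau'$ is, modulo $p\cO_L\tau'$, the sum of an element of $\cO_{L_1}\tau_1$ and the differential of a form in a fixed bounded set. We conclude by successive approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Write $U^m(K)$ for the image of $U^mK_{r+1}(K)$ in the $p$-adic completion $\widehat K_{r+1}(K)$, and similarly for $K_1$. The group $K_{r+1}(K)/U^1K_{r+1}(K)\simeq K_{r+1}(F)\oplus K_r(F)$ has no $p$-torsion \cite{Izh91}, and each $U^1K_{r+1}(K)/U^{m+1}K_{r+1}(K)$ is killed by a power of $p$. So passing to these images does not change $\gr^m$ for $m\geq1$.

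By a theorem of Kurihara (\cite{Kur98}, see \cite[\S9.1, \S9.3]{Kur00}), there is a homomorphism $\widehat\Omega^r_{\cO_K}/d\widehat\Omega^{r-1}_{\cO_K}\to\widehat K_{r+1}(K)$ with
\[
x\,dy_1\wedge\dots\wedge dy_r\mapsto\{\exp(p^2xy_1\cdots y_r),y_1,\dots,y_r\}\qquad(x\in\cO_K,\ 0\neq y_i\in\cO_K).
\]
For large $n$ the module $p^n\widehat\Omega^r_{\cO_K}$ is torsion-free, so it embeds in $K\tau$. For $x\in K$ of large valuation, put $\mathcal E(x)=\{\exp x,t_1,\dots,t_r\}$. Let $\mathfrak a$ be the fractional ideal such that $\mathfrak a\tau$ is spanned by the forms $\bigwedge_i\dlog y_i$ with $y_i\in K^\times$. Kurihara's theorem gives
\[
U^m(K)=\mathcal E(\pi_K^m\mathfrak a)\qquad\text{for large }m .
\]
The same holds for $K_1$, with the unit ideal in place of $\mathfrak a$.

By Lemma \ref{lem:poincare} and the open mapping theorem, if $\Tr x=0$ and $x$ is small enough, then $x\tau\in p^{n+2}d\widehat\Omega^{r-1}_{\cO_K}$. Hence $\mathcal E(x)=0$ for such $x$. It follows that $\mathcal E(x)=\mathcal E(p^{-w}\Tr x)$ for all small $x$.

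Since $K/K_1$ is totally ramified of degree $p^w$, there is an integer $m_1$ such that
\[
p^{-w}\Tr(\pi_K^m\mathfrak a)=\pi^{j(m)}\cO_{K_1},\qquad j(m)=\Bigl\lceil\frac{m-m_1}{p^w}\Bigr\rceil .
\]
Therefore, for large $m$, restriction maps $U^{j(m)}(K_1)$ onto $U^m(K)$. Consequently the norm maps $U^m(K)$ onto $p^wU^{j(m)}(K_1)=U^{j(m)+we}(K_1)$.

If $m\not\equiv m_1\pmod{p^w}$, then $j(m+1)=j(m)$, so $\gr^mK_{r+1}(K)=0$. If $m=m_1+jp^w$, then $j(m)=j$ and $j(m+1)=j+1$, and we obtain surjections
\[
\gr^jK_{r+1}(K_1)\twoheadrightarrow\gr^mK_{r+1}(K)\twoheadrightarrow\gr^{j+we}K_{r+1}(K_1).
\]
By Theorems \ref{thm:intro1} and \ref{thm:intro2}, the outer groups are $\Omega_F^r/B^r_{s(j)}$ and $\Omega_F^r/B^r_{s(j)+w}$. They are non-zero, since in top degree $C^n$ identifies $\Omega^r_F/B_n^r$ with $\Omega_F^r$.
\end{proof}

\end{document}
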